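\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}

\title{The Generalized Geroch Conjecture with a Noncompact Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use weighted $\mu$-bubbles to show that, in every dimension $n\ge3$, the manifold $(M^2\times B^{n-2})\#X$ carries no complete metric of positive $(n-2)$-intermediate curvature. Here $M$ is any surface, compact or not, $B$ is a closed enlargeable manifold such as a torus, and $X$ is arbitrary. The corresponding statement for $m$-intermediate curvature is true exactly when $m\ge n-2$.

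For closed $M$, we also rule out complete metrics of positive $m$-intermediate curvature on $(M^{n-m}\times(B^m\#W))\#X$, with $W$ and $X$ arbitrary, when $(m-1)(n-m-2)\le1$. This range is optimal as well.
\end{abstract}

\maketitle

\section{Introduction}

By work of Schoen and Yau \cite{SY79} and of Gromov and Lawson \cite{GL83} on the Geroch conjecture, a torus has no metric of positive scalar curvature. The obstruction survives the addition of ends. Chodosh and Li \cite{CL} showed that for $3\le n\le7$ and any manifold $X$, no complete metric on $\T^n\#X$ has positive scalar curvature; see also \cite{LUY,WZ}. In another direction, Brendle, Hirsch and Johne found an analogue of the conjecture for the following curvature conditions.

\begin{defn}[{\cite{BHJ}}]
Let $Y^n$ be a Riemannian manifold and let $1\le m\le n-1$. Given an $m$-plane $\Pi\subset T_xY$, choose an orthonormal basis $e_1,\dots,e_n$ whose first $m$ vectors span $\Pi$, and set
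\begin{equation}\label{eq:Cm}
\cC_m(\Pi)=\sum_{i=1}^m\sum_{j=i+1}^n\sec(e_i,e_j)=\frac12R_Y-\sum_{m<i<j\le n}\sec(e_i,e_j).
\end{equation}
The \emph{$m$-intermediate curvature} $\cC_m(x)$ is the minimum of $\cC_m(\Pi)$ over all such $\Pi$.
\end{defn}

The cases $m=1$, $m=2$ and $m=n-1$ correspond to Ricci, bi-Ricci and scalar curvature. It is proved in \cite{BHJ} that for $n\le7$ and closed $M$, the product $M^{n-m}\times\T^m$ has no metric with $\cC_m>0$. Xu \cite{Xu} gave counterexamples when $(m-2)(n-m-2)>2$. Shuli Chen combined the two directions.

\begin{thm}[{\cite{Chen}}]\label{thm:chen}
Let $3\le n\le7$ and $1\le m\le n-1$, and assume
\begin{equation}\label{eq:range}
(m-1)(n-m-2)\le1.
\end{equation}
If $M^{n-m}$ and $N^n$ are closed and $N$ maps to $M\times\T^m$ with nonzero degree, then no connected sum $N\#X$ has a complete metric with $\cC_m>0$.
\end{thm}

Condition \eqref{eq:range} is the inequality $m^2-mn+m+n>0$ of \cite{Chen}. It says that $m\in\{1,n-2,n-1\}$ or $(n,m)=(5,2)$. In the same range, and again for closed $M$ and $n\le7$, J.~Chen and Hong \cite{CH} proved a splitting theorem for manifolds with $\cC_m\ge0$ that properly dominate $M\times\T^{m-1}\times\R$. For $n=6,7$ they showed that \eqref{eq:range} is needed in their theorem.

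In these results the closed manifold $M$ supplies a compact homology class in which to minimize. Our main theorem removes the compactness of $M$ and $N$ when $m\ge n-2$. It also removes the bound on $n$ and replaces the torus by a much larger class of manifolds.

\begin{defn}[cf.\ \cite{GL83}]
A closed oriented Riemannian manifold $B^m$ is \emph{enlargeable} if for every $\eps>0$ some Riemannian covering $\hat B$ has a smooth $\eps$-Lipschitz map to the unit sphere $S^m$ that is constant outside a compact set and has nonzero degree. No spin condition is imposed. We call $B$ \emph{stably enlargeable} if $B\times\T^l$ is enlargeable for some $l\ge0$.
\end{defn}

Closed oriented manifolds of nonpositive sectional curvature are enlargeable, as are the closed manifolds that map to them with nonzero degree \cite{GL83}. Dranishnikov \cite{Dra} proved that if $B$ is closed and aspherical and $\pi_1(B)$ has finite asymptotic dimension, then for some $l$ there is a proper Lipschitz map $\tilde B\times\R^l\to\R^{m+l}$ of nonzero degree. Such a $B$, if oriented, is therefore stably enlargeable.

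In the statements below, manifolds are connected and have no boundary. The manifolds $M$, $N$ and $W$ are oriented.

\begin{thm}\label{thm:A}
Let $n\ge3$ and $m\in\{n-2,n-1\}$, and let $B^m$ be stably enlargeable.
\begin{enumerate}[(i)]
\item If $Y^n$ has a complete metric with $\cC_m>0$, then every continuous map $Y\to B$ induces the zero map $H^m(B;\R)\to H^m(Y;\R)$.
\item Let $M^{n-m}$ be any manifold, compact or not, and let $N^n$ admit a proper map of nonzero degree to $M\times B$. Then for every $n$-manifold $X$, the connected sum $N\#X$ has no complete metric with $\cC_m>0$.
\end{enumerate}
\end{thm}

For instance, Theorem~\ref{thm:chen} allows one to delete a point from $S^2\times\T^{n-2}$. By Theorem~\ref{thm:A}, one may delete any closed set that misses a single torus $\{x\}\times\T^{n-2}$. In particular, $\R^2\times\T^{n-2}$ has no complete metric with $\cC_{n-2}>0$, although the product of a paraboloid and a flat torus has $\cC_{n-2}\ge0$ and positive scalar curvature. The curvature is not assumed to be uniformly positive.

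The main case is $m=n-2$. For scalar curvature, much is already known; see \cite{GL83,WZ,CRZ,BZ}. We include $m=n-1$ because the same proof covers it.

\begin{cor}\label{cor:group}
Let $Y^n$, $n\ge3$, be complete with $\cC_{n-2}>0$. Let $B^{n-2}$ be a closed aspherical manifold whose fundamental group has finite asymptotic dimension. Then no map $B\to Y$ is injective on $\pi_1$. In particular, the fundamental group of a complete four-manifold of positive bi-Ricci curvature contains neither $\Z^2$ nor any other infinite closed surface group.
\end{cor}

For $n=3$ the corollary says that $\pi_1(Y)$ has no element of infinite order. This also follows from the theorem of Schoen and Yau \cite{SY82} that a complete open three-manifold of positive Ricci curvature is diffeomorphic to $\R^3$. Theorem~\ref{thm:A} carries this part of their result to all dimensions.

Our second theorem keeps $M$ closed and lets the other factor be noncompact. The case $B=\T^m$, $W=S^m$, $n\le7$ is Theorem~\ref{thm:chen}.

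\begin{thm}\label{thm:B}
Let $n\ge3$ and $1\le m\le n-1$ satisfy \eqref{eq:range}. Let $B^m$ be enlargeable, let $M^{n-m}$ be closed, and let $W^m$ be any manifold. If $N^n$ admits a proper map of nonzero degree to $M\times(B\#W)$, then for every $n$-manifold $X$, the connected sum $N\#X$ has no complete metric with $\cC_m>0$.
\end{thm}

Neither theorem holds for any further pair $(n,m)$.

\begin{thm}\label{thm:C}
Each of the following manifolds has a complete metric with $\cC_m>0$:
\begin{enumerate}[(i)]
\item $\R^{n-m}\times\T^m$, when $1\le m\le n-3$;
\item $S^{n-m}\times(\T^m\#\R^m)$, when $(m-1)(n-m-2)\ge2$.
\end{enumerate}
\end{thm}

For $m=1$, part (i) is due to Nabonnand \cite{Nab}, and our metrics are of the type used there and in \cite{BB}. Part (ii) uses a small warped sphere, as in \cite{Xu,CH}. These examples do not decide the question raised in \cite{Chen}, which concerns closed $N$ with $6\le n\le7$ and $2\le m\le n-3$. We also leave open whether Theorem~\ref{thm:A} holds for $m=n-2$ and every closed aspherical $B$.

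To prove Theorem~\ref{thm:A} for $m=n-2$, we cut a covering of $Y$ by $\mu$-bubbles $n-2$ times, as in Gromov's cube inequality \cite{Gro}. We work over a large compact part of $Y$ and accept a small loss of curvature. The result is a piece of a surface. It may represent no homology class, but an intersection number forces it to pass over a fixed compact set, where the curvature has a definite lower bound. A quantitative parabolicity estimate then gives a contradiction.

For $n\ge8$ the $\mu$-bubbles may be singular. Brendle and Wang \cite{BW} and Bi and Zhu \cite{BZ} treat this problem for scalar curvature by a conformal blow-up of the singular set. From these works we take the use of a supersolution with poles on that set. From \cite{BZ} we also take the use of a packing bound, and of generic level sets to retain the topology. A conformal change would introduce Hessian terms into the sectional curvature in \eqref{eq:Cm}. We therefore keep the induced metric, and change only the weight and the mean curvatures prescribed in later cuts.

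Section~\ref{sec:top} translates the topological hypotheses into maps to a cube. Section~\ref{sec:mu} contains the descent step, Theorem~\ref{thm:descent}. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Topological Preliminaries}\label{sec:top}

Throughout the paper $k=n-m$. For points of $\R^j$ in the target of a map $F=(f_1,\dots,f_j)$, we use the maximum norm. Functions and forms keep their names when lifted to a covering or restricted to a submanifold.

\begin{defn}
Let $Y^n$ be oriented and let $B^m$ be closed and oriented. An \emph{essential triple} $(p,E,\Theta)$ over $B$ consists of a smooth map $p:Y\to B$, a finite set $E\subset B$ and a closed $k$-form $\Theta$ on $Y$. We require it to be of one of two types:
\begin{itemize}
\item[(I)] $E$ is empty and $\Theta$ has compact support;
\item[(II)] $p(Y\setminus Y_0)\subset E$ for some compact set $Y_0\subset Y$.
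\end{itemize}
We also require that, for every $m$-form $\alpha$ with compact support in $B\setminus E$,
\begin{equation}\label{eq:essential}
\int_Yp^*\alpha\wedge\Theta=\int_B\alpha .
\end{equation}
\end{defn}

\begin{lem}\label{lem:triples}
\begin{enumerate}[(i)]
\item If a map $Y\to B$ is nonzero on $H^m(\,\cdot\,;\R)$, then $Y$ or its orientation cover has an essential triple of type {\rm(I)}.
\item The manifold $N\#X$ in Theorem~\ref{thm:A}(ii) has a map to $B$ that is nonzero on $H^m(\,\cdot\,;\R)$.
\item The manifold $N\#X$ in Theorem~\ref{thm:B}, or its orientation cover, has an essential triple of type {\rm(II)}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Finite coverings induce injections on real cohomology, so we may assume that $Y$ is oriented. Take the map $p$ smooth, and let $\int_B\alpha=1$. Poincar\'e duality gives a compactly supported closed form $\Theta$ with $\int_Yp^*\alpha\wedge\Theta=1$. Since $H^m(B;\R)=\R$, this implies \eqref{eq:essential}.

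(ii) A proper map of nonzero degree is injective on real cohomology, so $N\to B$ is nonzero on $H^m$. As $m<n$, restriction from $N$ to the complement of a ball is injective on $H^m$. Hence so is the pullback under the map $N\#X\to N$ that collapses the summand $X$.

(iii) If $X$ is not orientable, the orientation cover of $N\#X$ has the form $N\#X'$ with $X'$ orientable. So assume that $Y=N\#X$ is oriented. Let $(p',p)$ be the composition of smooth maps
\[
N\#X\to N\to M\times(B\#W)\to M\times B,
\]
where the outer arrows collapse $X$ and $W$. Outside a compact set, $p$ takes values in a set $E$ of at most two points. Over $M\times(B\setminus E)$, the map $(p',p)$ is proper and has the degree of the middle arrow. We take for $\Theta$ a suitable multiple of the pullback of a volume form of $M$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $(p,E,\Theta)$ be an essential triple on a Riemannian manifold $Y$, over an enlargeable manifold $B$. For every $\delta>0$ there are an open subset $\Sigma$ of a Riemannian covering of $Y$ and a smooth map $F:\Sigma\to\R^m$ with the following properties.
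\begin{enumerate}[(i)]
\item The part of $\{|F|\le\pi/2\}$ over any compact subset of $Y$ is compact.
\item $\sum_i|\nabla f_i|\le\delta|dp|$ on $\{|F|\le\pi/2\}$.
\item $\int_\Sigma F^*\beta\wedge\Theta\ne0$ for every $m$-form $\beta$ of integral one supported sufficiently near $0$.
\item For type {\rm(II)}, $F$ is locally constant over $Y\setminus Y_0$, and there is $c>0$ such that $|f_1|\ge c$ on the part of $\{|F|\le\pi/2\}$ over $Y\setminus Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an $\eps$-Lipschitz map $\Phi:\hat B\to S^m$ of nonzero degree that equals a point $\infty$ outside a compact set. Let $O=\Phi^{-1}(S^m\setminus\{\infty\})$, and let $\hat E\subset\hat B$ be the preimage of $E$. Compose $\Phi$ with stereographic projection and a translation of size at most one to obtain a proper map $F_0:O\to\R^m$. Choose the translation so that the first component of $F_0$ has no zero on the countable set $\hat E\cap O$.

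Pull back the covering $\hat B$ by $p$, let $\hat p$ be the induced map to $\hat B$, and set $\Sigma=\hat p^{-1}(O)$ and $F=F_0\circ\hat p$. Then (i) holds, and (ii) holds for small $\eps$. Only finitely many points of $\hat E$ lie in $\{|F_0|\le\pi/2\}$, which gives (iv). If $\beta$ is supported near $0$, then $F_0^*\beta$ has compact support in $\hat B\setminus\hat E$. By a partition of unity and \eqref{eq:essential}, the integral in (iii) equals $\int F_0^*\beta=\pm\deg\Phi$.
\end{proof}

\section{Weighted $\mu$-bubbles}\label{sec:mu}

In this section, manifolds are oriented but need not be connected or complete. For a smooth function $\psi$, write $\Delta_\psi u=\Delta u+\langle\nabla\psi,\nabla u\rangle$ and $\Div_\psi v=\Div v+\langle\nabla\psi,v\rangle$. A hypersurface with unit normal $\nu$ has second fundamental form $A=\nabla\nu$ and mean curvature $H=\operatorname{tr}A$.

Fix $k\in\{1,2\}$. On a Riemannian manifold $\Sigma$ of dimension at least $k$, define
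\[
Q(\Sigma,\psi)=\frac12R_\Sigma-\kappa_\Sigma-\Delta\psi-\frac12|\nabla\psi|^2,
\qquad
\kappa_\Sigma=\begin{cases}0,&k=1,\\ \max\{0,\sec_{\max}\},&k=2,\end{cases}
\]
where $\sec_{\max}$ is the largest sectional curvature at the point. This is a weighted form of intermediate curvature; compare the spectral conditions in \cite{CH}. For $n\ge3$,
\begin{equation}\label{eq:QC}
Q(Y^n,0)=\cC_{n-k}\quad\text{wherever }\cC_{n-k}\ge0.
\end{equation}
This is clear for $k=1$. For $k=2$, the inequality $0\le\frac12R_Y-\sec_{\max}\le(\binom n2-1)\sec_{\max}$ shows that $\kappa_Y=\sec_{\max}$. Note also that $Q$ is unchanged by taking the product with a flat torus.

Let $\psi$ and $h$ be smooth functions on a Riemannian manifold $U^{d+1}$. A Caccioppoli set $\Omega$ is a \emph{$\mu$-bubble} in $U$ if it minimizes
\[
\int_{\partial^*\Omega}e^\psi-\int_\Omega he^\psi
\]
under compactly supported changes. We write $\partial\Omega$ for the support of its perimeter measure in $U$. A $\mu$-bubble almost minimizes perimeter for a smooth conformal metric, so the standard regularity theory applies; see \cite{Sim} and \cite[Part III]{Mag}. We use two facts from it.
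\begin{itemize}
\item[(R1)] The set $\partial\Omega$ is a smooth hypersurface outside a closed set $S$. The set $S$ is empty if $d\le6$, and otherwise has Hausdorff dimension at most $d-7$.
\item[(R2)] Rescale $\Omega$ by factors tending to infinity about points of a compact subset of $\partial\Omega$. Then a subsequence converges to a perimeter minimizing set in $\R^{d+1}$, and every limit of singular points is a singular point of that set.
\end{itemize}

We need the following local version of the usual existence result \cite{Gro,CL}.

\begin{lem}\label{lem:exist}
Let $\psi$, $f$ and $\lambda>0$ be smooth on $\Sigma^{d+1}$, and suppose that $\pm\pi/2$ are regular values of $f$. Let $U\subset\{|f|<\pi/2\}$ be open and relatively compact in $\Sigma$, and put $h=-\lambda\tan f$. Then there are $t\in(0,\pi/2)$ and a set $\Omega\subset U$ that is a $\mu$-bubble in $U\cap\{|f|<t\}$ and whose boundary $\partial\Omega$ in $U$ lies in $\{|f|<t\}$.

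Moreover, let $\alpha$ be a closed $d$-form whose support meets $U\cap\{|f|\le t\}$ in a compact set. If $\chi$ is smooth, equal to $0$ on $(-\infty,-t]$ and equal to $1$ on $[t,\infty)$, then
\begin{equation}\label{eq:stokes}
\int_{\partial\Omega}\alpha=\int_Ud(\chi\circ f)\wedge\alpha.
\end{equation}
\end{lem}

\begin{proof}
The function $\Div_\psi(\nabla f/|\nabla f|)$ is defined and bounded on the part of $\overline U$ where $|f|$ is close to $\pi/2$. So we can choose $t$ such that this function is greater than $h$ on $U\cap\{f=t\}$ and less than $h$ on $U\cap\{f=-t\}$. Minimize
\[
\cA(\Omega)=\int_{U\cap\partial^*\Omega}e^\psi-\int_{\Omega\cap\{|f|<t\}}he^\psi
\]
among sets with $U\cap\{f<-t\}\subset\Omega\subset U\cap\{f<t\}$. A minimizer exists by local BV compactness, since $U$ has finite volume and $h$ is bounded on $U\cap\{|f|<t\}$.

Suppose $x\in U$ and $f(x)=t$. Put $\phi=f-\dist(x,\cdot)^4$ and $v=\nabla\phi/|\nabla\phi|$. Then $\Div_\psi v>h$ on a small ball about $x$. Let $D$ be the part of this ball where $\phi>t-s$. For small $s>0$, the set $\Omega\cap D$ is compactly contained in the ball. For almost every such $s$, the divergence theorem gives
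\[
0\ge\cA(\Omega)-\cA(\Omega\setminus D)\ge\int_{\Omega\cap D}(\Div_\psi v-h)e^\psi .
\]
Thus $\Omega\cap D$ is a null set, and $x\notin\partial\Omega$. The same argument for the complement treats $\{f=-t\}$.

Finally, the BV function $1-1_\Omega-\chi\circ f$ vanishes where $|f|>t$. Its product with $\alpha$ therefore has compact support in $U$, and Stokes' theorem gives \eqref{eq:stokes}.
\end{proof}

The next lemma passes $Q$ to a $\mu$-bubble. We are free to choose the function $\omega$ in it, and will use this freedom near the singular set.

\begin{lem}\label{lem:stability}
Let $\Omega$ be a $\mu$-bubble in $U^{d+1}$ with $d\ge k$. Let $\Sigma'$ be the regular part of $\partial\Omega$, with outward normal $\nu$. For every smooth $\omega>0$ on $\Sigma'$, there is a smooth $\psi'$ on $\Sigma'$ such that
\[
Q(\Sigma',\psi')\ge Q(U,\psi)+\frac12h^2+\nu(h)-\frac{\Delta'_\psi\omega}{\omega}.
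\]
Here and below, primed operators are those of $\Sigma'$.
\end{lem}

\begin{proof}
The first variation gives $H+\nu(\psi)=h$. The second variation says that $-\Delta'_\psi-P$ is nonnegative on $C_c^\infty(\Sigma')$, with respect to the weight $e^\psi$, where
\begin{equation}\label{eq:second}
P=|A|^2+\Ric_U(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\nu(h).
\end{equation}
Hence there is a smooth $u>0$ with $-\Delta'_\psi u\ge Pu$. On a closed component we take a first eigenfunction. On an open component we use the exhaustion argument of \cite[Theorem 1]{FCS}, which does not require completeness.

The Gauss equation gives $\kappa_{\Sigma'}\le\kappa_U+\frac12|A|^2$ and
\[
|A|^2+\Ric_U(\nu,\nu)=\tfrac12\big(R_U-R_{\Sigma'}+|A|^2+H^2\big).
\]
Also $\nabla^2\psi(\nu,\nu)=\Delta\psi-\Delta'\psi-H\nu(\psi)$. Substituting these in \eqref{eq:second}, we get
\[
P\ge Q(U,\psi)-Q(\Sigma',\psi)+\tfrac12\big(H+\nu(\psi)\big)^2+\nu(h).
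\]
Set $\psi'=\psi+\log u+\log\omega$. The lemma follows from the identity
\[
Q(\Sigma',\psi')=Q(\Sigma',\psi)-\frac{\Delta'_\psi u}{u}-\frac{\Delta'_\psi\omega}{\omega}+\frac12|\nabla'\log u-\nabla'\log\omega|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:potential}
In the same setting, let $T_0\subset\partial\Omega$ be compact and let $S_0=S\cap T_0$. There are a smooth function $w>0$ on $\Sigma'$ and constants $c,C>0$ such that, on $T_0\setminus S_0$,
\[
|\nabla'w|\le Cw^{3/2},\qquad \Delta'_\psi w\le C-cw^2,\qquad w(x)\to\infty\ \text{ as }x\to S_0.
\]
\end{lem}

\begin{proof}
If $S_0$ is empty, take $w=1$. Otherwise $d\ge7$, and we put $q=d-6$. Embed a neighborhood of $T_0$ isometrically in a Euclidean space, and extend the embedding to a smooth embedding of $U$. In this proof, distances and balls are Euclidean.

\textbf{Step 1: a packing bound.} We claim that for $0<r\le\bar r$,
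\begin{equation}\label{eq:packing}
\text{an $r$-separated subset of $S_0$ has at most $C(\bar r/r)^q$ points in any ball of radius $\bar r$.}
\end{equation}
We first show that the following holds for some $\theta>0$. Whenever a closed ball has center in $S_0$ and radius $\bar r\le\theta$, its intersection with $S_0$ is covered by finitely many balls with centers in $S_0$ and radii $r_l$ satisfying
\[
r_l\ge\theta\bar r,\qquad\sum_lr_l^q\le\tfrac12\bar r^{\,q}.
\]
If not, take a counterexample for each $\theta=1/i$ and rescale it to radius one. A subsequence of the rescaled pieces of $S_0$ converges in the Hausdorff sense to a compact set. By (R1) and (R2), this set has zero $q$-dimensional Hausdorff measure. Cover it by finitely many open balls with $\sum(2r_l)^q\le\frac12$. These balls also cover the rescaled pieces for large $i$. After moving their centers to those pieces and doubling their radii, we have a contradiction.

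Now apply this subdivision repeatedly to every ball whose radius exceeds $r/3$. Each subdivision shrinks radii by a factor of at least $2^{1/q}$, so the process stops. The final radii lie in $[\theta r/3,r/3]$, and the sum of their $q$th powers is at most $\bar r^{\,q}$. This proves \eqref{eq:packing} for small $\bar r$. The general case follows because $S_0$ is compact.

\textbf{Step 2: the function $w$.} For $i\ge0$, let $r_i=2^{-i}$ and let $P_i$ be a maximal $r_i$-separated subset of $S_0$. Put $s=d-3$, and for $a\ge0$ define
\[
w_a(x)=\sum_{i\ge0}\sum_{z\in P_i}r_i^{s-2}\rho_{i,z}(x)^{-s-a},
\qquad\rho_{i,z}(x)^2=r_i^2+|x-z|^2.
\]
Write $\tau=\dist(x,S_0)$ and $\bar r_i=\max\{r_i,\tau\}$. We have $\rho_{i,z}\ge\bar r_i$ and $s-q=3$. Applying \eqref{eq:packing} on dyadic annuli about $x$, we see that the inner sum is at most $Cr_i\bar r_i^{\,-3-a}$. Summation over $i$ gives $w_a\le C_a\tau^{-2-a}$. On bounded sets the reverse inequality holds too, with another constant: keep one term in which $r_i$ and $\rho_{i,z}$ are comparable to $\tau$.

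These bounds show that $w=w_0$ is smooth away from $S_0$ and may be differentiated term by term. They also give $|\nabla'w|\le sw_1\le Cw^{3/2}$ on $T_0\setminus S_0$. On that set, the Euclidean mean curvature vector of $\Sigma'$ is bounded, because $H=h-\nu(\psi)$. Therefore each $\rho=\rho_{i,z}$ satisfies
\[
\Delta'_\psi\rho^{-s}\le-s(d-s-2)\rho^{-s-2}+C\rho^{-s-1}=-s\rho^{-s-2}+C\rho^{-s-1}.
\]
It follows that $\Delta'_\psi w\le-sw_2+Cw_1\le C-cw^2$.
\end{proof}

We now describe the structure that is preserved by repeated cutting.

\begin{defn}\label{def:cube}
Let $j\ge0$ and $r\ge0$. A \emph{$j$-cube of radius $r$} is a Riemannian manifold $\Sigma^{k+j}$ without boundary, equipped with
\begin{itemize}
\item smooth functions $\psi$ and $\lambda>0$, and a smooth map $F:\Sigma\to\R^j$,
\item a closed $k$-form $\Theta$, and a $1$-Lipschitz function $\varrho\ge0$ that vanishes on $\supp\Theta$,
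\end{itemize}
such that:
\begin{enumerate}[(a)]
\item the set $\cK=\{|F|\le\pi/2,\ \varrho\le r\}$ is compact;
\item $\int_\Sigma F^*\beta\wedge\Theta\ne0$, where $\beta$ is a $j$-form of integral one with compact support in $(-\pi/2,\pi/2)^j$;
\item $|\nabla f_i|<\lambda/8$ on $\cK$ for each $i$.
\end{enumerate}
A continuous function $V$ is a \emph{lower bound} for the cube if
\begin{equation}\label{eq:lower}
Q(\Sigma,\psi)>V+|\nabla\log\lambda|^2+\lambda\sum_{i=1}^j|\nabla f_i|\quad\text{on }\cK.
\end{equation}
\end{defn}

By (a) and Stokes' theorem, the integral in (b) does not depend on $\beta$. For $j=0$, the conditions say that $\{\varrho\le r\}$ is compact and $\int_\Sigma\Theta\ne0$.

\begin{thm}\label{thm:descent}
Let $\Sigma$ be a $j$-cube of radius $r$ with lower bound $V$, where $j\ge1$ and $r\ge1$. Then some smooth hypersurface $\Sigma'\subset\cK$ is a $(j-1)$-cube of radius $r-1$ with lower bound $V+\frac18\lambda^2f_1^2$. Its metric, its form $\Theta$ and its function $\varrho$ are induced from $\Sigma$.
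\end{thm}

\begin{proof}
Multiply $F$ by a constant slightly larger than one, chosen so that $\pm\pi/2$ become regular values of $f_1$. We keep the original set $\cK$, which is now $\{|F|\le\ell,\ \varrho\le r\}$ for some $\ell>\pi/2$. By compactness, (c) still holds on $\cK$, and \eqref{eq:lower} holds there with $V+\gamma$ in place of $V$ for some constant $\gamma>0$. It is enough to prove the theorem with the new $f_1$. Write $F=(f_1,G)$.

\textbf{Step 1: cut in the first direction.} Apply Lemma~\ref{lem:exist} with
\[
U=\{|f_1|<\pi/2,\ |G|<\ell,\ \varrho<r\},\qquad h=-\lambda\tan f_1.
\]
Let $\Sigma'$ be the regular part of $\partial\Omega$. Using (c), we have
\begin{equation}\label{eq:cost}
\begin{aligned}
\tfrac12h^2+\nu(h)
&\ge\tfrac12h^2+h\,\nu(\log\lambda)-\big(\lambda+h^2/\lambda\big)|\nabla f_1|\\
&\ge\tfrac18h^2-\big(\nu(\log\lambda)\big)^2-\lambda|\nabla f_1|.
\end{aligned}
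\end{equation}
Thus the cut uses only the normal part of the term $|\nabla\log\lambda|^2$ in \eqref{eq:lower}. The tangential part remains for later cuts.

\textbf{Step 2: move the singular set out of the cube.} Fix $\ell'\in(\pi/2,\ell)$. The set
\[
T_0=\partial\Omega\cap\{|G|\le\ell',\ \varrho\le r-1\}
\]
is compact. Let $S_0$ and $w$ be as in Lemma~\ref{lem:potential}. By (R1), the set $S_0$ is empty or has dimension at most $k+j-8<j-1$. So there is $y\in\R^{j-1}\setminus G(S_0)$ with $|y|<\ell'-\pi/2$. For small $\eps>0$, define on $\Sigma'$
\[
\omega=(1+\eps w)^{1/2},\qquad\lambda'=\omega\lambda,\qquad F'=\omega^\eps(G-y),
\]
and take $\psi'$ from Lemma~\ref{lem:stability}.

Since $\omega\ge1$, the set $\cK'=\{|F'|\le\pi/2,\ \varrho\le r-1\}$ lies in $T_0\setminus S_0$. It is compact because $|F'|\to\infty$ at $S_0$. This proves (a).

Next, let $\beta'$ be a $(j-1)$-form of integral one, supported in a small cube about $0$ that misses $(G-y)(S_0)$. The forms $(\omega^s(G-y))^*\beta'\wedge\Theta$, for $0\le s\le\eps$, are supported in one compact subset of $\Sigma'$. Homotopy invariance and \eqref{eq:stokes} give
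\[
\int_{\Sigma'}F'^*\beta'\wedge\Theta
=\int_{\partial\Omega}(G-y)^*\beta'\wedge\Theta
=\int_\Sigma d(\chi\circ f_1)\wedge(G-y)^*\beta'\wedge\Theta .
\]
The last integral is nonzero by (b) for $\Sigma$. This proves (b) for $\Sigma'$.

\textbf{Step 3: check the inequalities.} We work on $\cK'$, with constants independent of $\eps$. Lemma~\ref{lem:potential} gives
\[
|\nabla'\log\omega|\le C\eps\omega^{-2}w^{3/2}\le C\eps^{-1/2}\omega .
\]
Hence
\begin{equation}\label{eq:gradF}
|\nabla'f_i'|\le\omega^\eps|\nabla f_{i+1}|+\tfrac\pi2\eps|\nabla'\log\omega|
\le\omega\big(|\nabla f_{i+1}|+C\sqrt\eps\big).
\end{equation}
For small $\eps$ this is less than $\lambda'/8$, which proves (c).

Lemma~\ref{lem:potential} also gives
\[
-\frac{\Delta'_\psi\omega}{\omega}=|\nabla'\log\omega|^2-\frac{\eps\,\Delta'_\psi w}{2\omega^2}
\ge|\nabla'\log\omega|^2+\frac{\eps}{\omega^2}(cw^2-C).
\]
Set $I=|\nabla'\log\lambda|^2+|\nabla'\log\omega|^2+\lambda\sum_{i\ge2}|\nabla f_i|$. Combining the last inequality with Lemma~\ref{lem:stability}, \eqref{eq:lower} and \eqref{eq:cost}, we obtain
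\[
Q(\Sigma',\psi')\ge V+\gamma+\tfrac18h^2+I+\frac{\eps}{\omega^2}(cw^2-C).
\]
On the other hand, \eqref{eq:gradF} and $\omega^2=1+\eps w$ imply
\[
|\nabla'\log\lambda'|^2+\lambda'\sum_i|\nabla'f_i'|\le I+C\frac{\eps w^{3/2}}{\omega^2}+C\eps w+C\sqrt\eps .
\]
Since $h^2\ge\lambda^2f_1^2$, it remains to show that
\[
\gamma-C\sqrt\eps+\frac{\eps}{\omega^2}\Big[cw^2-C-Cw^{3/2}-Cw(1+\eps w)\Big]>0.
\]
Once $C\eps<c/2$, the bracket is bounded below by a constant independent of $w$ and $\eps$. As $\omega\ge1$, the inequality holds for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We begin with the estimate that rules out the last slice. It is a quantitative form of the parabolicity of stable surfaces \cite{FCS}. The use of radial test functions goes back to Pogorelov \cite{Pog}; see also \cite{Cas}. We have no lower bound for the area of the slice, so every term is measured against the area of the unit ball.

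\begin{lem}\label{lem:surface}
For every $\sigma>0$ there is $r\ge8$ with the following property. Let $Z$ be a Riemannian surface without boundary, with Gauss curvature $K$. Let $D_t$ be the ball of radius $t$ about a point $x_0$, and assume that $\overline{D_r}$ is compact. Then no smooth function $\psi$ satisfies
\begin{equation}\label{eq:surface}
\min\{K,0\}-\Delta\psi-\tfrac12|\nabla\psi|^2\ge\sigma1_{D_1}-r^{-3}\quad\text{on }D_r.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq:surface} holds, and put $K^-=\max\{-K,0\}$. Let $\phi$ be a Lipschitz function vanishing outside $D_r$. Multiplying by $\phi^2$, integrating by parts and completing the square, we get
\begin{equation}\label{eq:spectral}
\int K^-\phi^2+\sigma\int_{D_1}\phi^2\le\int\big(2|\nabla\phi|^2+r^{-3}\phi^2\big).
\end{equation}
In what follows, $C$ denotes universal constants.

Let $J(t,\vartheta)$ be the area density in polar coordinates about $x_0$, set equal to zero beyond the cut locus. Define
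\[
L(t)=\int J(t,\vartheta)\,d\vartheta,\qquad \Gamma(t)=\int_0^t\Big(\int_{D_s}K^-\Big)ds .
\]
We claim that
\begin{equation}\label{eq:length}
L(t)\le4t|D_1|+\Gamma(t)\qquad(1\le t<r).
\end{equation}
Fix a direction whose cut time exceeds $t$. Choose $s_1\in[\frac12,1]$ with $J(s_1)\le2\int_0^1J$. Since $J(0)=0$, there is $s_0<s_1$ with
\[
a:=J'(s_0)=J(s_1)/s_1\le4\int_0^1J.
\]
The Jacobi equation gives $J''\le K^-J$, so $J'(s)\le a+\int_0^sK^-J$ for $s_1\le s\le t$. Hence $J(t)\le at+\int_0^t\int_0^sK^-J$. Integration over these directions proves \eqref{eq:length}.

Take $\phi=(1-t/r)^2$ in \eqref{eq:spectral}, where $t$ is the distance from $x_0$. Two integrations by parts give
\[
\int K^-\phi^2=\int_0^r(\phi^2)''\,\Gamma\,dt=\frac{12}{r^2}\int_0^r(1-t/r)^2\,\Gamma\,dt.
\]
On the other side, $2(\phi')^2+r^{-3}\phi^2\le9r^{-2}(1-t/r)^2$. By \eqref{eq:length},
\[
\frac3{r^2}\int_0^r(1-t/r)^2\,\Gamma\,dt\le C|D_1|.
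\]
For $t\ge r/2$ we have $\Gamma(t)\ge\frac r4\int_{D_{r/4}}K^-$. Therefore $\int_{D_{r/4}}K^-\le C|D_1|$, and \eqref{eq:length} improves to
\[
L(t)\le Ct|D_1|\qquad(1\le t\le r/4).
\]
Finally, let $\phi$ equal $1$ for $t\le1$, equal $1-\log t/\log(r/4)$ for $1\le t\le r/4$, and vanish for $t\ge r/4$. Then \eqref{eq:spectral} gives
\[
\sigma|D_1|\le C\Big(\frac1{\log(r/4)}+\frac1r\Big)|D_1|,
\]
which is false for large $r$.
\end{proof}

\begin{prop}\label{prop:I}
Let $k\in\{1,2\}$ and let $B^m$ be enlargeable. If $Y^{m+k}$ is complete and oriented, and $Q(Y,\psi)>0$ for some $\psi$, then $Y$ has no essential triple of type {\rm(I)} over $B$.
\end{prop}

\begin{proof}
Suppose that $(p,\emptyset,\Theta)$ is such a triple. Let $\varrho=\dist(\cdot,\supp\Theta)$. By completeness, $\varrho$ is proper on $Y$. Let $\sigma>0$ be the minimum of $Q(Y,\psi)$ on $\{\varrho\le1\}$, and take $r$ from Lemma~\ref{lem:surface}.

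The differential $dp$ is bounded on $\{\varrho\le r+m\}$. So Lemma~\ref{lem:cover}, with $\delta$ small, gives $\Sigma$ and $F$ such that
\[
\sum_i|\nabla f_i|<r^{-3}\quad\text{on }\{|F|\le\pi/2,\ \varrho\le r+m\}.
\]
With $\lambda=1$, this is an $m$-cube of radius $r+m$ with lower bound $V=Q(Y,\psi)-r^{-3}$.

Apply Theorem~\ref{thm:descent} $m$ times. We obtain a $k$-dimensional submanifold $Z\subset\Sigma$ with $\int_Z\Theta\ne0$, and a weight $\psi_Z$ such that $Q(Z,\psi_Z)>V$ on the compact set $Z\cap\{\varrho\le r\}$. Since the integral is nonzero, some $x_0\in Z$ has $\varrho(x_0)=0$. The intrinsic ball $D_t$ about $x_0$ lies in $\{\varrho\le t\}$. Hence $\overline{D_r}$ is compact, and
\[
Q(Z,\psi_Z)\ge\sigma1_{D_1}-r^{-3}\quad\text{on }D_r.
\]
For $k=2$ we have $\frac12R_Z-\kappa_Z=\min\{K,0\}$, so this contradicts Lemma~\ref{lem:surface}. For $k=1$, apply that lemma to the flat surface $Z\times\R$.
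\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $Y$ is complete with $\cC_m>0$, and that a map $Y\to B$ is nonzero on $H^m$. Choose $l$ so that $B\times\T^l$ is enlargeable. The product map $Y\times\T^l\to B\times\T^l$ is nonzero on $H^{m+l}$, and $Q(Y\times\T^l,0)>0$ by \eqref{eq:QC}. Lemma~\ref{lem:triples}(i) and Proposition~\ref{prop:I} give a contradiction. This proves (i). Part (ii) follows from (i) and Lemma~\ref{lem:triples}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Suppose that $B\to Y$ is injective on $\pi_1$. After passing to a double cover, we may assume that $B$ is oriented. The map lifts to the covering $Y'$ of $Y$ with fundamental group $\pi_1(B)$. As $B$ is aspherical, there is a map $Y'\to B$ such that $B\to Y'\to B$ is homotopic to the identity. This contradicts Theorem~\ref{thm:A}(i) for $Y'$.

For the last assertion, note that every homomorphism from the fundamental group of a closed surface to $\pi_1(Y)$ is induced by a map of that surface.
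\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Here the last slice is closed, but it may lie far out in an end of $Y$, where the curvature is small. As in \cite{CL,Chen}, we arrange that the first prescribed mean curvature does not vanish on the ends. The resulting gain is the term $\frac18\lambda^2f_1^2$ in Theorem~\ref{thm:descent}.

Given a triple of type (II) on a complete manifold $Y$, we fix a smooth proper function $\xi\ge0$ on $Y$ that vanishes near $Y_0$ and satisfies $|\nabla\xi|\le1$. It is obtained by smoothing and scaling a distance function.

\begin{prop}\label{prop:II}
Under the hypotheses of Proposition~\ref{prop:I}, $Y$ has no essential triple of type {\rm(II)} over $B$.
\end{prop}

\begin{proof}
Suppose that it has one. Apply Lemma~\ref{lem:cover} with $\delta$ so small that
\[
\sum_i|\nabla f_i|<\min\big\{\tfrac18,\tfrac12Q(Y,\psi)\big\}
\]
on the part of $\{|F|\le\pi/2\}$ over $Y_0$. Let $c\in(0,1)$ be as in Lemma~\ref{lem:cover}(iv), choose $0<\theta<c^2/(16m)$, and put $\tilde F=(1+\theta\xi)F$.

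On $\cK=\{|\tilde F|\le\pi/2\}$ the function $\xi$ is bounded, so $\cK$ is compact. If $\beta$ is supported near $0$, then $\tilde F^*\beta=F^*\beta$. On the part of $\cK$ over $Y\setminus Y_0$, we have
\[
\sum_i|\nabla\tilde f_i|\le2m\theta<\tfrac18c^2\le\tfrac18\tilde f_1^2.
\]
So $\tilde F$, with $\lambda=1$ and $\varrho=0$, defines an $m$-cube of radius $m$. The function
\[
V=\tfrac12Q(Y,\psi)-\sum_i|\nabla\tilde f_i|
\]
is a lower bound for it, and $V+\frac18\tilde f_1^2>0$ on $\cK$.

After one application of Theorem~\ref{thm:descent}, zero is a lower bound. After $m$ applications, we have a nonempty closed $k$-manifold $Z$ with $Q(Z,\psi_Z)>0$. But in dimension $k$ we have $Q(Z,\psi_Z)\le-\Delta\psi_Z$, and integration over $Z$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the theorem fails, Lemma~\ref{lem:triples}(iii) gives a complete oriented $Y$ with $\cC_m>0$ and an essential triple $(p,E,\Theta)$ of type (II). For $m\ge n-2$, this contradicts \eqref{eq:QC} and Proposition~\ref{prop:II}. Two cases of \eqref{eq:range} remain.

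\textbf{Case 1: $m=1$.} By \eqref{eq:essential} and the coarea formula, $\Theta$ has nonzero integral over a component $T$ of some compact regular fiber of $p$. So $T$ bounds no compact region. If $T$ separates $Y$, then $Y$ has at least two ends. If it does not, the same is true of the infinite cyclic cover determined by $T$. In either case, the splitting theorem \cite{CG} contradicts $\Ric>0$.

\textbf{Case 2: $(n,m)=(5,2)$.} We use a single $\mu$-bubble, as in \cite{Chen}. The surface $B$ has positive genus. After composing $p$ with a map of degree one, we may assume that $B=\R^2/\Z^2$ and write $p=(p_1,p_2)$. Pass to the pullback of the covering $\R\times S^1\to B$, on which $p_1$ is real valued. Choose $y\in\R$ that is not the first coordinate of any lift of a point of $E$, and put
\[
f=\delta(1+\theta\xi)(p_1-y).
\]
As in the previous proof, we choose first $\delta$ and then $\theta$ so small that
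\[
|\nabla f|<\tfrac18,\qquad\cC_2+\tfrac18f^2-|\nabla f|>0
\]
on the compact set $\{|f|\le\pi/2\}$. After increasing $\delta$ slightly, $\pm\pi/2$ are regular values of $f$.

Lemma~\ref{lem:exist}, with $\psi=0$, $\lambda=1$ and $U=\{|f|<\pi/2\}$, gives a smooth closed hypersurface $T^4$ with $H=h=-\tan f$. Take $\chi'$ supported near $0$ in \eqref{eq:stokes}. Then \eqref{eq:essential} shows that $\int_Tdp_2\wedge\Theta=1$. Thus $dp_2$ is not exact on $T$, and $T$ has a nonzero harmonic one-form $\zeta$.

Let $e$ be a unit vector tangent to $T$, and put $b=H-A(e,e)$. By the Gauss equation,
\begin{align*}
|A|^2+\Ric_Y(\nu,\nu)+\Ric_T(e,e)
&\ge\cC_2+HA(e,e)+|A|^2-|A(e,\cdot)|^2\\
&\ge\cC_2+H^2-Hb+\tfrac13b^2\ \ge\ \cC_2+\tfrac14H^2.
\end{align*}
Test the stability inequality with $|\zeta|$, and take $e$ dual to $\zeta/|\zeta|$ where $\zeta\ne0$. The Bochner formula and Kato's inequality give
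\[
0\ge\int_T\big(\cC_2+\tfrac14h^2-(1+h^2)|\nabla f|\big)|\zeta|^2
\ge\int_T\big(\cC_2+\tfrac18f^2-|\nabla f|\big)|\zeta|^2>0,
\]
a contradiction.
\end{proof}

\begin{rem}
For $m\ge n-2$, Theorems~\ref{thm:A} and \ref{thm:B} need only that $\cC_m\ge0$ everywhere and $\cC_m>0$ at one point. To see this, exhaust $Y$ by connected, relatively compact smooth domains $U_i$, $i\ge1$, containing that point. The first Neumann eigenvalue $c_i$ of $-2\Delta+\cC_m$ on $U_i$ is positive. Choose a smooth function $v$ with
\[
\cC_m-\sum_i2^{-i}c_i1_{U_i}\le v<\cC_m.
\]
Then $-2\Delta+v$ is nonnegative, so it has a positive supersolution $u$. We get $Q(Y,2\log u)\ge\cC_m-v>0$, and Propositions~\ref{prop:I} and \ref{prop:II} apply.
\end{rem}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

The following observation reduces the computation of $\cC_m$ to a single plane.

\begin{lem}\label{lem:block}
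Let $\Pi\subset T_xY$ be an $m$-plane, with $k\ge2$. Suppose that the curvature operator preserves $\Lambda^2\Pi^\perp$, and that each of its eigenvalues there is at least as large as each of its eigenvalues on the orthogonal complement. Then $\cC_m(x)=\cC_m(\Pi)$.
\end{lem}

\begin{proof}
The last sum in \eqref{eq:Cm} is the trace of the curvature operator on a subspace of dimension $\binom k2$. Such a trace is at most the sum of the $\binom k2$ largest eigenvalues, and $\Lambda^2\Pi^\perp$ attains this bound.
\end{proof}

We will apply the lemma to warped products $g_1+u^2g_2$ on $Y_1\times Y_2$, where $g_2$ has constant curvature $c$. Their curvature operator preserves the three subspaces $\Lambda^2TY_1$, $TY_1\wedge TY_2$ and $\Lambda^2TY_2$. It acts on them, respectively, as the curvature operator of $g_1$, as $-u^{-1}\nabla^2u\otimes\mathrm{id}$, and as multiplication by $(c-|\nabla u|^2)/u^2$.

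\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Here $k\ge3$. Give $\R^k$ the smooth complete metric
\[
g_1=dr^2+a(r)^2g_{S^{k-1}},\qquad a(r)=r(1+r^2)^{-1/8}.
\]
One computes
\[
\frac3{4r}\le\frac{a'}a\le\frac1r,\qquad-\frac{a''}a=\frac{12+3r^2}{16(1+r^2)^2}\ge\frac3{16(1+r^2)}.
\]
Since $1-(a')^2=\int_0^r(-a''/a)(a^2)'$, the last lower bound also holds for $(1-(a')^2)/a^2$. It therefore holds for every eigenvalue of the curvature operator of $g_1$.

The decreasing function $v=(1+r^2)^{-1/4}$ satisfies
\[
\Delta v\le v''+\frac3{2r}v'=-\frac54(1+r^2)^{-9/4}<0,
\qquad\frac{|\nabla^2v|}{v}+\frac{|\nabla v|^2}{v^2}\le\frac C{1+r^2}.
\]
Let $u=v^\eps$, and consider the complete metric $g_1+u^2g_{\T^m}$ with $g_{\T^m}$ flat. On the orthogonal complement of $\Lambda^2T\R^k$, its curvature operator is bounded by $C\eps/(1+r^2)$. For small $\eps$, Lemma~\ref{lem:block} applies with $\Pi=T\T^m$ and gives
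\[
\cC_m=-m\frac{\Delta u}u-\binom m2\frac{|\nabla u|^2}{u^2}
=-m\eps\frac{\Delta v}v+m\eps\Big(1-\frac{m+1}2\eps\Big)\frac{|\nabla v|^2}{v^2}>0.
\]

(ii) The hypothesis says that $k(m-1)\ge2m$. In particular, $m\ge2$ and $k\ge3$. Remove a small closed ball from a flat torus $(\T^m,g_0)$. The remaining open set $D$ is diffeomorphic to $\T^m\#\R^m$. Let $t>0$ solve $\Delta_0t=-1$ in $D$ with $t=0$ on $\partial D$, and put
\[
g_1=t^{-2}g_0,\qquad u=t^{(m-1)/2}.
\]
Since $t$ is smooth up to the boundary, $g_1$ is complete. For the same reason, the curvature of $g_1$, the function $u$, and the $g_1$-norms of $\nabla u/u$ and $\nabla^2u/u$ are bounded. The conformal change formulas give
\begin{align*}
\tfrac12R_{g_1}&=-(m-1)t-\tfrac12m(m-1)|dt|_{g_0}^2,\\
u^{-1}\Delta_{g_1}u&=-\tfrac12(m-1)t-\tfrac14(m-1)^2|dt|_{g_0}^2.
\end{align*}

Consider the complete metric $g_1+\eps^2u^2g_{S^k}$ on $D\times S^k$. As $\eps\to0$, the eigenvalue of its curvature operator on $\Lambda^2TS^k$ tends to infinity uniformly, while the other eigenvalues stay bounded. For small $\eps$, Lemma~\ref{lem:block} applies with $\Pi=TD$ and gives
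\[
\cC_m=\frac12R_{g_1}-k\frac{\Delta_{g_1}u}u
=\frac{(m-1)(k-2)}2\,t+\frac{m-1}4\big(k(m-1)-2m\big)|dt|_{g_0}^2>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{CRZ23}

\bibitem[BB86]{BB}
L.~B\'erard-Bergery.
Quelques exemples de vari\'et\'es riemanniennes compl\`etes non compactes \`a courbure de Ricci positive.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 302:159--161, 1986.

\bibitem[BHJ24]{BHJ}
S.~Brendle, S.~Hirsch, and F.~Johne.
A generalization of Geroch's conjecture.
\emph{Comm. Pure Appl. Math.}, 77:441--456, 2024.

\bibitem[BW26]{BW}
S.~Brendle and Y.~Wang.
A dimension descent scheme for the positive mass theorem in arbitrary dimension.
arXiv:2604.08473.

\bibitem[BZ26]{BZ}
Y.~Bi and J.~Zhu.
Positive scalar curvature obstructions via singular dimension descent.
arXiv:2606.20528.

\bibitem[Cas06]{Cas}
P.~Castillon.
An inverse spectral problem on surfaces.
\emph{Comment. Math. Helv.}, 81:271--286, 2006.

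\bibitem[CG71]{CG}
J.~Cheeger and D.~Gromoll.
The splitting theorem for manifolds of nonnegative Ricci curvature.
\emph{J. Differential Geom.}, 6:119--128, 1971.

\bibitem[CH26]{CH}
J.~Chen and H.~Hong.
Intermediate curvature and splitting theorem.
arXiv:2604.26529.

\bibitem[Che22]{Chen}
S.~Chen.
A generalization of the Geroch conjecture with arbitrary ends.
arXiv:2212.10014.

\bibitem[CL24]{CL}
O.~Chodosh and C.~Li.
Generalized soap bubbles and the topology of manifolds with positive scalar curvature.
\emph{Ann. of Math.}, 199:707--740, 2024.

\bibitem[CRZ23]{CRZ}
S.~Cecchini, D.~R\"ade, and R.~Zeidler.
Nonnegative scalar curvature on manifolds with at least two ends.
\emph{J. Topol.}, 16:855--876, 2023.

\bibitem[Dra06]{Dra}
A.~Dranishnikov.
On hypereuclidean manifolds.
\emph{Geom. Dedicata}, 117:215--231, 2006.

\bibitem[FCS80]{FCS}
D.~Fischer-Colbrie and R.~Schoen.
The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature.
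\emph{Comm. Pure Appl. Math.}, 33:199--211, 1980.

\bibitem[GL83]{GL83}
M.~Gromov and H.~B. Lawson.
Positive scalar curvature and the Dirac operator on complete Riemannian manifolds.
\emph{Publ. Math. IH\'ES}, 58:83--196, 1983.

\bibitem[Gro19]{Gro}
M.~Gromov.
Four lectures on scalar curvature.
arXiv:1908.10612.

\bibitem[LUY20]{LUY}
M.~Lesourd, R.~Unger, and S.-T. Yau.
Positive scalar curvature on noncompact manifolds and the Liouville theorem.
arXiv:2009.12618.

\bibitem[Mag12]{Mag}
F.~Maggi.
\emph{Sets of Finite Perimeter and Geometric Variational Problems}.
Cambridge University Press, 2012.

\bibitem[Nab80]{Nab}
P.~Nabonnand.
Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 291:591--593, 1980.

\bibitem[Pog81]{Pog}
A.~V. Pogorelov.
On the stability of minimal surfaces.
\emph{Soviet Math. Dokl.}, 24:274--276, 1981.

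\bibitem[Sim83]{Sim}
L.~Simon.
\emph{Lectures on Geometric Measure Theory}.
Australian National University, 1983.

\bibitem[SY79]{SY79}
R.~Schoen and S.-T. Yau.
On the structure of manifolds with positive scalar curvature.
\emph{Manuscripta Math.}, 28:159--183, 1979.

\bibitem[SY82]{SY82}
R.~Schoen and S.-T. Yau.
Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature.
In \emph{Seminar on Differential Geometry}, pages 209--228. Princeton University Press, 1982.

\bibitem[WZ22]{WZ}
X.~Wang and W.~Zhang.
On the generalized Geroch conjecture for complete spin manifolds.
\emph{Chinese Ann. Math. Ser. B}, 43:1143--1146, 2022.

\bibitem[Xu23]{Xu}
K.~Xu.
Dimension constraints in some problems involving intermediate curvature.
arXiv:2301.02730.

\end{thebibliography}

\end{document}
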